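\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}[1]{\mathfrak{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}


\title[Torus links and log-VOA characters]{Limits of coloured invariants of torus links and characters of logarithmic vertex operator algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kanade's theorem that the characters of the $(1,p)$ singlet and triplet VOAs of type $\mathrm{A}$ are large colour limits of $\la{sl}_r$ invariants of torus links. The tableau bijection in the original proof is replaced by reducing one row of a determinant, and both limits are read off from a single formula.
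\end{abstract}

\maketitle

\section{Introduction}

As the colour grows, suitably normalized quantum invariants of a link often converge to a $q$-series, and sometimes this series is the character of a vertex operator algebra (VOA).

Torus knots provide the basic example. Morton's formula \cite{Mor} for their $\la{sl}_2$ invariants, derived from that of Rosso and Jones \cite{RosJon}, leads to characters of Virasoro minimal models. Kanade \cite{Kan-knots}, \cite{Kan-asymp} studied the higher rank analogue, which involves principal $\mathcal{W}$ algebras. For limits of this kind in general, see \cite{ArmDas}, \cite{GarLe} and \cite{GarVuo}.

This note concerns the torus links $T(c,pc)$, with every component coloured by the $n$th symmetric power of the defining representation of $\la{sl}_r$. Kanade \cite{Kan-links} proved that, up to explicit factors, the invariants behave as follows when $n\to\infty$.
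\begin{enumerate}
\item For $2\leq c\leq r$, they tend to the character of the $(1,p)$ singlet VOA of $\la{sl}_c$.
\item For $c=r+1$ and $n$ in a fixed class modulo $r$, they tend to the character of the $(1,p)$ triplet VOA of $\la{sl}_r$ or of one of its modules, according to the class.
\end{enumerate}
The precise statements are Theorems \ref{thm:singlet} and \ref{thm:triplet}. Earlier, the case $r=c=2$ was treated by Hajij \cite{Haj} and by Bringmann and Milas \cite{BriMil-I}, and the case $r=3$, $c=2$ by Yuasa \cite{Yua}. Hikami and Sugimoto \cite{HikSug} have related $\la{sl}_2$ results for $T(2s,2t)$ and $T(3s,3t)$.

The only proof of the general case that we know of is the one in \cite{Kan-links}. Its main step is to show that the Kostka number $K_{\lambda,(n)^{r+1}}$ is the dimension of an $\la{sl}_r$ module when $\lambda_r\geq n$. This is done by constructing a map between two sets of semistandard tableaux, proving it injective by induction on the rows, and proving it surjective by a filling and gluing procedure. The two limits are then computed separately. Each uses an exhaustion of the dominant weights by finite sets, and the second also uses an estimate for the part of the sum with $\lambda_r<n$.

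We simplify both stages. The Kostka identity follows in a few lines from the definition of a Schur polynomial as a ratio of determinants: modulo a power of the last variable, the last row of the numerator is $(0,\dots,0,1)$. This is Section \ref{sec:comb}. In Section \ref{sec:main} we write the invariant, for all $c$ at once, as a sum with the same index set and the same basic terms as the characters. Both theorems then follow by taking the limit term by term, so the sum never has to be split.

The statements of Proposition \ref{prop:kostka} and of the two limit theorems are Kanade's. So is the plan of comparing the Lin--Zheng formula \cite{LinZhe} with the characters through the Casimir eigenvalue and the product formula for quantum dimensions. However, we use no result of \cite{Kan-links}. We assume only the formulas for the invariants and the characters, which are also the starting point there, and textbook facts about Schur polynomials. These are recalled in Sections \ref{sec:schur} and \ref{sec:voa}.

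\section{Schur polynomials and invariants of torus links}
\label{sec:schur}

The facts in the first two subsections can be found in \cite[Ch.\ I, \S\S 3, 5]{Mac} and \cite[Lectures 6, 15]{FulHar}.

\subsection{Schur polynomials}
We write $\beta\vDash N$ if $\beta$ is a vector of non-negative integers with sum $N$, and $\lambda\vdash N$ if $\lambda$ is a partition of $N$. The number of non-zero parts of $\lambda$ is $\ell(\lambda)$, and partitions are padded with zeros as needed. We give $\RR^m$ its standard inner product and put
\[
(a)^m=(a,\dots,a)\in\RR^m,\qquad
\delta_m=\left(\tfrac{m-1}{2},\tfrac{m-3}{2},\dots,\tfrac{1-m}{2}\right).
\]

For $\lambda\vdash N$ with $\ell(\lambda)\leq m$, the Schur polynomial is
\begin{equation}
s_\lambda(x_1,\dots,x_m)
=\frac{\det\bigl(x_i^{\lambda_j+m-j}\bigr)_{1\leq i,j\leq m}}{\prod_{1\leq i<j\leq m}(x_i-x_j)}
=\sum_{\beta\vDash N}K_{\lambda,\beta}\,x_1^{\beta_1}\cdots x_m^{\beta_m}.
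\label{eqn:schur}
\end{equation}
Its coefficients $K_{\lambda,\beta}$ are the Kostka numbers. For $\ell(\lambda)\leq r$, its principal specialization is
\begin{equation}
s_\lambda(q^{\delta_r}):=s_\lambda(q^{\frac{r-1}{2}},\dots,q^{\frac{1-r}{2}})
=q^{-(\lambda,\delta_r)}\prod_{1\leq i<j\leq r}\frac{1-q^{\lambda_i-\lambda_j+j-i}}{1-q^{j-i}}.
\label{eqn:qdim}
\end{equation}

\subsection{Weights of $\la{sl}_m$}
The weight lattice $P_m$ consists of the $\mu\in\RR^m$ whose entries have sum $0$ and differ by integers. The dominant weights $P_m^+$ are those with weakly decreasing entries. The root lattice is $Q_m=P_m\cap\ZZ^m$, the Weyl vector is $\delta_m$, and the first fundamental weight is $\Lambda_1=(1,0,\dots,0)-(1/m)^m$. For $N\in\ZZ$, the set
\[
P_m^+[N]=P_m^+\cap(Q_m+N\Lambda_1)
\]
depends only on $N$ modulo $m$. The translation
\begin{equation}
\mu\longmapsto\lambda=\mu+(N/m)^m
\label{eqn:translate}
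\end{equation}
identifies it with the set of weakly decreasing $\lambda\in\ZZ^m$ of sum $N$.

Such a $\lambda$ is a partition exactly when $\lambda_m\geq 0$. In that case, $s_\lambda(x_1,\dots,x_m)$ restricted to $x_1\cdots x_m=1$ is the character of the irreducible module $L_m(\mu)$ of highest weight $\mu$. In particular, writing $L_m(\mu)_0$ for the zero weight space,
\begin{align}
\dim L_m(\mu)&=s_\lambda(1,\dots,1),\label{eqn:dim}\\
\dim L_m(\mu)_0&=K_{\lambda,(n)^m}\quad\text{if } N=nm.\label{eqn:dim0}
\end{align}

\subsection{The coloured invariants}
Fix integers $r,c,p\geq 2$. The link $T(c,pc)$ is the closure of the $c$-strand braid $(\sigma_1\cdots\sigma_{c-1})^{pc}$. For a partition $\lambda$, let
\begin{equation}
\kappa_\lambda=2\sum_{i}\sum_{j=1}^{\lambda_i}(j-i)=\sum_i\lambda_i(\lambda_i+1-2i).
\label{eqn:kappa}
\end{equation}
The following is \cite[Thm.\ 5.1]{LinZhe} for these links, combined with Young's rule $s_{(n)}^c=\sum_{\ell(\lambda)\leq c}K_{\lambda,(n)^c}\,s_\lambda$.

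\begin{thm}[Lin--Zheng]
Colour every component of $T(c,pc)$ with the partition $(n)$. At $t=q^{-1}$, $\nu=q^{-r}$, the coloured HOMFLY invariant $W(t,\nu)$ of \cite{LinZhe} equals $q^{-pcn(n-1)/2}J_r(c,pc;n)$, where
\begin{equation}
J_r(c,pc;n)=\sum_{\substack{\lambda\vdash nc\\ \ell(\lambda)\leq\min(r,c)}}
K_{\lambda,(n)^c}\;q^{\frac p2\kappa_\lambda}\,s_\lambda(q^{\delta_r}).
\label{eqn:jones}
\end{equation}
\end{thm}

This $J_r$ is the invariant studied in \cite{Kan-links}.

\section{Singlet and triplet characters}
\label{sec:voa}

Let $m\geq 2$. We write $W^0(p)_{Q_m}$ for the $(1,p)$ singlet VOA of $\la{sl}_m$. The $(1,p)$ triplet VOA has modules $W(p,\sqrt p\,k\Lambda_1)_{Q_m}$ for $0\leq k\leq m-1$, where $k=0$ gives the VOA itself. Put $(q)_\infty=\prod_{j\geq1}(1-q^j)$. The characters have the form
\[
\chi=\frac{q^{-(m-1)/24}}{(q)_\infty^{m-1}}\sum_{\mu\in P_m^+[k]}d(\mu)
\sum_{w\in\fS_m}\sgn(w)\,q^{\frac1{2p}\|p\,w(\mu+\delta_m)-\delta_m\|^2},
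\]
with $k=0$ and $d(\mu)=\dim L_m(\mu)_0$ for the singlet, and with $d(\mu)=\dim L_m(\mu)$ for the triplet modules; see \cite{FeiTip}, \cite{BriMil-II}, \cite{CreMil}, \cite{Sug}.

Expand the square and apply the Weyl denominator formula
\[
\sum_{w\in\fS_m}\sgn(w)\,q^{-(w\xi,\delta_m)}=q^{-(\xi,\delta_m)}\prod_{1\leq i<j\leq m}(1-q^{\xi_i-\xi_j})
\]
with $\xi=\mu+\delta_m$. The inner sum in $\chi$ becomes $q^{\frac{(p-1)^2}{2p}\|\delta_m\|^2}F_\mu$, where
\begin{equation}
F_\mu=q^{\frac p2\|\mu\|^2+(p-1)(\mu,\delta_m)}\prod_{1\leq i<j\leq m}(1-q^{\mu_i-\mu_j+j-i}).
\label{eqn:F}
\end{equation}
With the normalization $\overline\chi=q^{\frac{m-1}{24}-\frac{(p-1)^2}{2p}\|\delta_m\|^2}\chi$, which is that of \cite{Kan-links}, we get
\begin{align}
(q)_\infty^{m-1}\,\overline\chi\bigl(W^0(p)_{Q_m}\bigr)&=\sum_{\mu\in P_m^+[0]}\dim L_m(\mu)_0\cdot F_\mu,
\label{eqn:singlet}\\
(q)_\infty^{m-1}\,\overline\chi\bigl(W(p,\sqrt p\,k\Lambda_1)_{Q_m}\bigr)&=\sum_{\mu\in P_m^+[k]}\dim L_m(\mu)\cdot F_\mu.
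\label{eqn:triplet}
\end{align}
These series lie in $\ZZ[[q^{1/(2m)}]]$. Limits are taken in this ring, so convergence means that every coefficient is eventually constant.

\section{The combinatorial identity}
\label{sec:comb}

The coefficients in \eqref{eqn:singlet} are Kostka numbers by \eqref{eqn:dim0}. We now show the same for the coefficients in \eqref{eqn:triplet}.

\begin{prop}
\label{prop:kostka}
If $\lambda\vdash n(r+1)$, $\ell(\lambda)\leq r$ and $\lambda_r\geq n$, then
\[
K_{\lambda,(n)^{r+1}}=s_\lambda(\underbrace{1,\dots,1}_{r}).
\]
\end{prop}

\begin{proof}
Let $x=(x_1,\dots,x_r)$ and consider \eqref{eqn:schur} in the $r+1$ variables $(x,z)$. The last row of the matrix is $(z^{\lambda_1+r},\dots,z^{\lambda_r+1},1)$, which is $(0,\dots,0,1)$ modulo $z^{n+1}$. Hence, modulo $z^{n+1}$ in $\QQ(x)[[z]]$,
\begin{equation}
s_\lambda(x,z)\equiv
\frac{x_1\cdots x_r\,\det\bigl(x_i^{\lambda_j+r-j}\bigr)_{1\leq i,j\leq r}}{\prod_{i<j}(x_i-x_j)\,\prod_i(x_i-z)}
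=\frac{s_\lambda(x)}{\prod_{i}(1-z/x_i)}.
\label{eqn:congruence}
\end{equation}
So the coefficient of $z^n$ in $s_\lambda(x,z)$ is $s_\lambda(x)\sum_{\alpha\vDash n}x_1^{-\alpha_1}\cdots x_r^{-\alpha_r}$.

By \eqref{eqn:schur} again, $s_\lambda(x)=(x_1\cdots x_r)^nf(x)$, where $f=s_{\lambda-(n)^r}$ is a homogeneous polynomial of degree $n$. Thus $K_{\lambda,(n)^{r+1}}$, the coefficient of $(x_1\cdots x_rz)^n$ in $s_\lambda(x,z)$, is the constant term of $f(x)\sum_{\alpha\vDash n}x_1^{-\alpha_1}\cdots x_r^{-\alpha_r}$. This is the sum of all the coefficients of $f$, namely $f(1,\dots,1)=s_\lambda(1,\dots,1)$.
\end{proof}

\begin{rem}
This identity is \cite[Prop.\ 3]{Kan-links}. Isolating the last variable in the determinant is a classical device, familiar from the branching rule for $\la{gl}_r\subset\la{gl}_{r+1}$. The right side of \eqref{eqn:congruence} is the character of a parabolic Verma module for $\la{gl}_{r+1}$, the first term of Lepowsky's resolution \cite{Lep}. Such modules have bounded weight multiplicities, and they appear for this reason in the work of Mathieu \cite{Mat}. The proof does not depend on this interpretation.
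\end{rem}

\section{Limits of the invariants}
\label{sec:main}

\subsection{Any number of components}
Put $m=\min(r,c)$. As in \eqref{eqn:translate}, write the partitions in \eqref{eqn:jones} as
\[
\lambda=\mu+(nc/m)^m,\qquad \mu\in P_m^+[nc].
\]
Both $\mu$ and $\delta_m$ are orthogonal to $(1)^m$, and the $i$th entry of $2\delta_m$ is $m+1-2i$. Using \eqref{eqn:kappa}, we therefore have
\[
\kappa_\lambda=\|\mu\|^2+2(\mu,\delta_m)+\frac{n^2c^2}{m}-ncm,
\qquad
(\lambda,\delta_r)=(\mu,\delta_m)+\frac{nc(r-m)}{2}.
\]
Substitute these and \eqref{eqn:qdim} into \eqref{eqn:jones}. In the product \eqref{eqn:qdim}, the factors with $i>m$ equal $1$, and the numerators with $j\leq m$ form the product in \eqref{eqn:F}. The result is
\begin{equation}
q^{e_n}J_r(c,pc;n)=\frac1D\sum_{\mu\in P_m^+[nc]}a_n(\mu)\,F_\mu,
\label{eqn:master}
\end{equation}
where
\begin{gather*}
e_n=\frac p2\left(ncm-\frac{n^2c^2}{m}\right)+\frac{nc(r-m)}{2},
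\qquad
D=\prod_{i=1}^m\,\prod_{j=i+1}^r(1-q^{j-i}),\\
a_n(\mu)=
\begin{cases}
K_{\lambda,(n)^c}\prod_{1\leq i\leq m<j\leq r}(1-q^{\lambda_i+j-i})&\text{if }\lambda_m\geq0,\\
0&\text{otherwise.}
\end{cases}
\end{gather*}

Now let $n\to\infty$ with $nc$ fixed modulo $m$, so that the index set in \eqref{eqn:master} is fixed. Each $a_n(\mu)$ lies in $\ZZ[q]$. Since $(\mu,\delta_m)=\frac12\sum_{i<j}(\mu_i-\mu_j)\geq0$, every exponent of $q$ in $F_\mu$ is at least $\frac p2\|\mu\|^2$. So, whatever $n$ is, only the finitely many $\mu$ with $\frac p2\|\mu\|^2\leq M$ can affect the coefficient of $q^M$. Hence \emph{the limit of \eqref{eqn:master} may be taken term by term}, and it remains to find the limit of $a_n(\mu)$ for fixed $\mu$.

\subsection{At most $r$ components}
Let $c\leq r$. Then $m=c$, the index set is $P_c^+[0]$, and $\lambda_i=\mu_i+n\to\infty$ for $1\leq i\leq c$. The product in $a_n(\mu)$ therefore tends to $1$, and $a_n(\mu)\to\dim L_c(\mu)_0$ by \eqref{eqn:dim0}. Comparing \eqref{eqn:master} with \eqref{eqn:singlet} proves the first theorem.

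\begin{thm}[{\cite[Thm.\ 4]{Kan-links}}]
\label{thm:singlet}
For $r\geq c\geq2$,
\begin{multline*}
\lim_{n\to\infty}q^{\frac p2(-n^2c+nc^2)+\frac{nc(r-c)}{2}}J_r(c,pc;n)\\
=\frac{1}{\prod_{1\leq i\leq c<j\leq r}(1-q^{j-i})}\cdot
\frac{(q)_\infty^{c-1}}{\prod_{1\leq i<j\leq c}(1-q^{j-i})}\;
\overline\chi\bigl(W^0(p)_{Q_c}\bigr).
\end{multline*}
\end{thm}

\begin{rem}
In the arXiv version of \cite{Kan-links}, the term $-n^2c$ is misprinted as $-nc^2$ in the statement of this theorem. The derivation there has the exponent given above.
\end{rem}

\subsection{Exactly $r+1$ components}
Let $c=r+1$ and $n\equiv k\pmod r$. Then $m=r$, the index set is $P_r^+[k]$, and the product in $a_n(\mu)$ is empty. Moreover, $\lambda_r=\mu_r+n+n/r$ is at least $n$ once $n\geq-r\mu_r$. From then on, $a_n(\mu)=\dim L_r(\mu)$ by Proposition \ref{prop:kostka} and \eqref{eqn:dim}. Comparing \eqref{eqn:master} with \eqref{eqn:triplet} proves the second theorem.

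\begin{thm}[{\cite[Thm.\ 6]{Kan-links}}]
\label{thm:triplet}
For $r\geq2$ and $0\leq k\leq r-1$,
\begin{multline*}
\lim_{\substack{n\to\infty\\ n\equiv k\ (\mathrm{mod}\ r)}}
q^{\frac p2\left(-\frac{n^2(r+1)^2}{r}+nr(r+1)\right)}J_r(r+1,p(r+1);n)\\
=\frac{(q)_\infty^{r-1}}{\prod_{1\leq i<j\leq r}(1-q^{j-i})}\;
\overline\chi\bigl(W(p,\sqrt p\,k\Lambda_1)_{Q_r}\bigr).
\end{multline*}
\end{thm}

\begin{rem}
The argument needs only $p\geq1$. Both theorems therefore also hold for $p=1$, if \eqref{eqn:singlet} and \eqref{eqn:triplet} are taken as the definition of $\overline\chi$.
\end{rem}

\end{document}
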